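\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tri}{\bigtriangleup}

\begin{document}
\title{Weighted Alpert wavelets in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the locally finite positive Borel measures $\mu$ on $\R^n$ for which the weighted Alpert expansion of Rahm, Sawyer and Wick converges unconditionally in $L^p(\mu)$, $1<p<\infty$. No doubling or Remez-type hypothesis is made. The criterion is a quadratic inequality for the local projections onto polynomials, and it also yields square function and maximal estimates. On the line we reduce it to a \emph{scalar} condition of Muckenhoupt type on the Vandermonde determinant. An example shows that the scalar condition is insufficient in every higher dimension.
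\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

The use of weighted Haar expansions outside $L^2$ rests on the martingale inequalities of Doob and Burkholder \cite{Bur}. For every measure $\mu$ and every $1<p<\infty$, these give three properties:
\begin{enumerate}
\item the expansion of $f\in L^p(\mu)$ converges unconditionally;
\item the square function is bounded on $L^p(\mu)$;
\item the maximal partial sums are bounded on $L^p(\mu)$, and the expansion converges $\mu$-almost everywhere.
\end{enumerate}

Rahm, Sawyer and Wick \cite[Theorem 1]{RaSaWi}, extending Alpert \cite{Alp}, constructed an orthogonal decomposition of $L^2(\mu)$ with any number of vanishing moments, for an arbitrary measure $\mu$. Its coarsest term was corrected in \cite{AlSaUr}. These expansions are not martingales, and the $L^p$ results known to us all require regularity of $\mu$. Sawyer and Wick \cite{SaWi} treat doubling measures, as does the recent work of Sawyer and Shuang \cite{SaSh} on smooth frames. Gulgowski, Kamont and Passenbrunner \cite{GuKaPa} treat general binary filtrations under a Remez-type inequality, which makes the supremum of a polynomial on an atom comparable to the average of its modulus. Here we replace these sufficient conditions by a necessary and sufficient one.

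We first fix notation. Let $\mu$ be a locally finite positive Borel measure on $\R^n$, and let $\D$ be a dyadic grid of half open cubes. Functions are real valued, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. Let $\Pk$ be the space of polynomials of degree less than $k$, and set $d\equiv\dim\Pk$. Denote by $\E_Q=\E^\mu_{Q;k}$ the orthogonal projection of $L^2(\mu)$ onto $\one_Q\Pk$. The Alpert projections are
\[
\tri_Q=\tri^\mu_{Q;k}\equiv\sum_{Q'\in\mathfrak C(Q)}\E_{Q'}-\E_Q ,
\]
where $\mathfrak C(Q)$ is the set of children of $Q$. These operators have bounded kernels, so they act on all locally integrable functions. The telescoping identities and moment conditions of \cite{RaSaWi} persist for such functions. Set
\[
\E_j\equiv\sum_{\ell(Q)=2^{-j}}\E_Q,\qquad Mf\equiv\sup_{Q\in\D}|\E_Qf|,\qquad
\mathcal Sf\equiv\Big(\sum_{Q\in\D}|\tri_Qf|^2\Big)^{1/2}.
\]
As in \cite{AlSaUr}, a \emph{top} of $\D$ is the union of all ancestors of a cube. The tops partition $\R^n$ into at most $2^n$ sets.

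The \emph{scalar} characteristic of $\mu$ is
\[
\mathfrak A_p(\mu)\equiv\sup_{Q\in\D}\|\E_Q\|_{L^p(\mu)\to L^p(\mu)} .
\]
The \emph{quadratic} characteristic $\mathfrak Q_p(\mu)$ is the least constant in
\begin{equation}\label{quad}
\Big\|\Big(\sum_i|\E_{Q_i}f_i|^2\Big)^{1/2}\Big\|_p\le\mathfrak Q_p(\mu)\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p ,
\end{equation}
taken over all finite sequences $Q_i\in\D$ and $f_i\in L^p(\mu)$, with repetitions allowed. Clearly $\mathfrak A_p\le\mathfrak Q_p$, and both are unchanged when $p$ is replaced by $p'$. Our first result holds in all dimensions.

\begin{theorem}[Weighted Alpert Bases in $L^p$]\label{main}
Let $\mu$ be a locally finite positive Borel measure on $\R^n$, and let $k\in\mathbb N$ and $1<p<\infty$.
\begin{enumerate}
\item The series $\sum_{Q\in\D}\tri_Qf$ converges unconditionally in $L^p(\mu)$ for every $f\in L^p(\mu)$ if and only if $\mathfrak Q_p(\mu)<\infty$.
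\item In that case $\E_jf\to f$ as $j\to\infty$, and $\E_jf$ has a limit $\E_{-\infty}f$ as $j\to-\infty$, both in $L^p(\mu)$ and $\mu$-almost everywhere. On each top, $\E_{-\infty}f$ agrees with an element of $\Pk$, and
\[
f=\E_{-\infty}f+\sum_{Q\in\D}\tri_Qf .
\]
\item Moreover, with constants depending only on $n,k,p$ and $\mathfrak Q_p(\mu)$,
\[
\|f\|_p\approx\|Mf\|_p\approx\|\E_{-\infty}f\|_p+\|\mathcal Sf\|_p .
\]
\end{enumerate}
\end{theorem}

Since $\mathfrak Q_2(\mu)\le1$ for every $\mu$, the case $p=2$ is the decomposition of \cite{RaSaWi}. Almost everywhere convergence is stated there, although the argument given addresses norm convergence. The maximal inequality for $p=2$ which supplies it is due in substance to Petermichl, Pott and Reguera \cite{PePoRe}.

If $\mu$ is doubling, or satisfies the Remez-type inequality on the cubes of $\D$, then $|\E_Qf|$ is at most a constant times the average of $|f|$ on $Q$. Then (\ref{quad}) holds for all $p$ by Stein's inequality \cite{Ste}. Such hypotheses cannot distinguish between exponents. We will see in Subsection \ref{range} that for $k\ge2$ the set of good exponents can be any interval $[p_0',p_0]$ with $2\le p_0<\infty$.

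In dimension $n=1$ the criterion can be checked one interval at a time. Let
\[
V(x_1,\dots,x_k)\equiv\prod_{i<j}(x_j-x_i).
\]

\begin{theorem}\label{line}
Let $\mu$ be a locally finite positive Borel measure on $\R$, and let $k\in\mathbb N$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item The Alpert series of every $f\in L^p(\mu)$ converges unconditionally in $L^p(\mu)$.
\item $\mathfrak A_p(\mu)<\infty$.
\item There is a constant $C$ such that for all $Q\in\D$,
\begin{equation}\label{vdm}
\Big(\int_{Q^k}|V|^p\,d\mu^{\otimes k}\Big)^{1/p}\Big(\int_{Q^k}|V|^{p'}d\mu^{\otimes k}\Big)^{1/p'}\le C\int_{Q^k}V^2\,d\mu^{\otimes k}.
\end{equation}
\end{enumerate}
\end{theorem}

The integral on the right of (\ref{vdm}) is $k!\det\boldsymbol M_{Q,k}$, where $\boldsymbol M_{Q,k}$ is the matrix of moments that governs degeneracy in \cite{RaSaWi}. Our third result shows that Theorem \ref{line} does not extend to higher dimensions.

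\begin{theorem}\label{counter}
Let $n,k\ge2$ with $(n,k)\ne(2,2)$. There is a locally finite positive Borel measure $\mu$ on $\R^n$ such that $\sup_{1\le p\le\infty}\mathfrak A_p(\mu)<\infty$, while $\mathfrak Q_p(\mu)=\infty$ for every $p\in(1,\infty)$ other than $2$.
\end{theorem}

\begin{remark}
We do not know whether $\mathfrak A_p$ can replace $\mathfrak Q_p$ in the one remaining case $n=k=2$. Also, like \cite[Theorem 1]{RaSaWi}, our theorems concern the projections $\tri_Q$, and not a particular choice of bases in their ranges.
\end{remark}

Section 2 proves an $A_2$ theorem for Alpert projections over an arbitrary measure. Its main input is the Carleson embedding theorem of Culiuc and Treil \cite{CuTr}, which we extend to oblique projections. Section 3 deduces Theorem \ref{main} by the method of Rubio de Francia \cite{Rub}, and then proves Theorem \ref{line}. The examples are in Section 4.

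\section{Alpert projections on weighted $L^2$ spaces}

An \emph{Alpert multiplier} is an operator $T_\varepsilon\equiv\sum_Q\varepsilon_Q\tri_Q$ with $\varepsilon_Q\in\{0,\pm1\}$, only finitely many of them nonzero. A \emph{step function} is a finite linear combination of indicators of cubes in $\D$. For a step function $f$, telescoping gives
\begin{equation}\label{tele}
\one_Qf-\E_Qf=\sum_{I\subset Q}\tri_If ,
\end{equation}
and the sum is finite.

\begin{theorem}\label{A2}
Let $w>0$ with $w,w^{-1}\in L^1_{\rm loc}(\mu)$. The Alpert multipliers are uniformly bounded on $L^2(w\mu)$ if and only if the projections $\E_Q$ are. If $\|\E_Q\|_{L^2(w\mu)\to L^2(w\mu)}\le K$ for all $Q\in\D$, where $K\ge1$, then
\[
\|T_\varepsilon f\|_{L^2(w\mu)}+\|Mf\|_{L^2(w\mu)}\le C_dK^{4d+2}\|f\|_{L^2(w\mu)} .
\]
\end{theorem}

For $k=1$ the multiplier bound is known, with sharp dependence on $K$; see \cite{ThTrVo} and \cite{Lac}.

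\subsection{The Carleson embedding theorem}

We use the following result.

\begin{theorem}[{\cite[Theorem 1.1]{CuTr}}]\label{CT}
Let $\mathbf W$ be a measure with values in the nonnegative semidefinite $d\times d$ matrices, finite on cubes, and let $A_I\succeq0$ for $I\in\D$. If $\sum_{I\subset Q}\mathbf W(I)A_I\mathbf W(I)\preceq\mathbf W(Q)$ for all $Q\in\D$, then
\[
\sum_{I\in\D}\Big|A_I^{1/2}\int_I d\mathbf W\,\mathbf f\Big|^2\le\kappa\,\|\mathbf f\|^2_{L^2(\mathbf W)},
\]
where $\kappa$ depends only on $d$.
\end{theorem}

\begin{definition}
Let $\mathcal A\subset L^2_{\rm loc}(\mu)$ have dimension at most $d$. A family $\{\alpha_I\}_{I\in\D}$ of bounded operators on $L^2(\mu)$ is $\mathcal A$-Carleson with constant $C$ if
\[
\sum_{I\subset Q}\|\alpha_I(\one_Ia)\|_2^2\le C\|\one_Qa\|_2^2,\qquad a\in\mathcal A,\ Q\in\D .
\]
\end{definition}

Let $P_I$ be the orthogonal projection onto $\one_I\mathcal A$. For such a family, Theorem \ref{CT} gives
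\begin{equation}\label{emb}
\sum_{I\in\D}\|\alpha_IP_If\|_2^2\le\kappa C\|f\|_2^2 .
\end{equation}
To see this, let $v$ be a column of $d$ functions spanning $\mathcal A$. Put $d\mathbf W=vv^{\rm tr}d\mu$ and $\mathbf f=fv/|v|^2$, with $\mathbf f=0$ where $v=0$. Then $\|\mathbf f\|_{L^2(\mathbf W)}\le\|f\|_2$ and
\[
P_If=\one_I\,v\cdot\mathbf W(I)^{-1}\int_Id\mathbf W\,\mathbf f ,
\]
with the Moore--Penrose inverse. The matrix $N_I$ of the quadratic form $\xi\mapsto\|\alpha_I(\one_I\,v\cdot\xi)\|_2^2$ vanishes on $\ker\mathbf W(I)$. So Theorem \ref{CT} applies to $A_I=C^{-1}\mathbf W(I)^{-1}N_I\mathbf W(I)^{-1}$, and yields (\ref{emb}).

\subsection{Oblique projections}

Assume the bound $K$ of Theorem \ref{A2}, and set
\[
\mathcal A\equiv w^{1/2}\Pk,\qquad\mathcal B\equiv w^{-1/2}\Pk,\qquad F_Q\equiv w^{1/2}\E_Qw^{-1/2}.
\]
Then $F_Q$ is a projection on $L^2(\mu)$ of norm at most $K$, with range $\one_Q\mathcal A$ and kernel $(\one_Q\mathcal B)^\perp$. Let $P_Q$ and $\Pi_Q$ be the orthogonal projections onto $\one_Q\mathcal A$ and $\one_Q\mathcal B$. We have
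\begin{equation}\label{FP}
F_Q\Pi_Q=F_Q,\qquad\Pi_QF_Q=\Pi_Q .
\end{equation}

\begin{lemma}\label{oblique}
If $\{\alpha_Q\}$ is $\mathcal A$-Carleson with constant $1$, then
\[
\Big(\sum_{Q\in\D}\|\alpha_QF_Qf\|_2^2\Big)^{1/2}\le(1+\kappa K^2)^d\|f\|_2 .
\]
\end{lemma}

\begin{proof}
For $a\in\one_Q\mathcal A$ we have $\|a\|_2=\|F_Q\Pi_Qa\|_2\le K\|\Pi_Qa\|_2$. So the restriction $G_Q$ of $P_Q\Pi_Q$ to $\one_Q\mathcal A$ is self-adjoint, with at most $d$ eigenvalues $\lambda_i$, all in $[K^{-2},1]$. By (\ref{FP}), $F_Q=G_Q^{-1}P_Q\Pi_Q$. Expanding the Cayley--Hamilton identity $\prod_i(1-\lambda_i^{-1}G_Q)=0$ gives
\begin{equation}\label{CH}
F_Q=\sum_{m=1}^dc_{Q,m}(P_Q\Pi_Q)^m,\qquad|c_{Q,m}|\le\binom dmK^{2m}.
\end{equation}

Now apply (\ref{emb}) to $f=\one_Qb$ with $b\in\mathcal B$. This shows that $\{\alpha_IP_I\}$ is $\mathcal B$-Carleson with constant $\kappa$. Hence (\ref{emb}), used for the space $\mathcal B$, gives
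\[
\sum_I\|\alpha_IP_I\Pi_If\|_2^2\le\kappa^2\|f\|_2^2 .
\]
In particular $\{\alpha_IP_I\Pi_I\}$ is $\mathcal A$-Carleson with constant $\kappa^2$. By induction,
\[
\sum_I\|\alpha_I(P_I\Pi_I)^mf\|_2^2\le\kappa^{2m}\|f\|_2^2 .
\]
The lemma follows from (\ref{CH}) and Minkowski's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{A2}}

Necessity follows from (\ref{tele}) and the density of step functions. For sufficiency, write $\Gamma\equiv(1+\kappa K^2)^d$.

If the sets $H_Q\subset Q$ are pairwise disjoint, then the multiplications by $\one_{H_Q}$ form an $\mathcal A$-Carleson family with constant $1$. Linearizing the supremum over a finite set of cubes, as in \cite{PePoRe}, we obtain from Lemma \ref{oblique} that $\|Mf\|_{L^2(w\mu)}\le\Gamma\|f\|_{L^2(w\mu)}$.

Next we compare the oblique differences with orthogonal ones, in the spirit of \cite{CoJoSe}. Let
\[
F_Q^+\equiv\sum_{Q'\in\mathfrak C(Q)}F_{Q'},\qquad\Pi_Q^+\equiv\sum_{Q'\in\mathfrak C(Q)}\Pi_{Q'},\qquad D_Q\equiv\Pi_Q^+-\Pi_Q .
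\]
The $D_Q$ are orthogonal projections with pairwise orthogonal ranges. By Bessel's inequality they are $\mathcal A$-Carleson with constant $1$. Using $F_Q^+F_Q=F_Q$ and (\ref{FP}),
\[
(F_Q^+-F_Q)h=F_Q^+\Pi_Q^+(h-F_Qh)=F_Q^+(D_Qh-D_QF_Qh).
\]
Take $h=w^{1/2}f$ and use $\|F_Q^+\|\le K$. Bessel's inequality and Lemma \ref{oblique} then give
\[
\Big(\sum_Q\|\tri_Qf\|^2_{L^2(w\mu)}\Big)^{1/2}\le K(1+\Gamma)\|f\|_{L^2(w\mu)} .
\]
Since $\E_Q$ is self-adjoint, the hypothesis also holds for $w^{-1}$, and hence so does this estimate. Therefore
\[
|\langle T_\varepsilon f,g\rangle_\mu|\le\sum_Q|\langle\tri_Qf,\tri_Qg\rangle_\mu|\le K^2(1+\Gamma)^2\|f\|_{L^2(w\mu)}\|g\|_{L^2(w^{-1}\mu)} ,
\]
which completes the proof. \qed

\section{Alpert expansions in $L^p(\mu)$}

The \emph{quadratic bound} of a family of operators on $L^p(\mu)$ is the least constant in the analogue of (\ref{quad}). This is the $L^p$ form of the $R$-bound of \cite{ClPaSuWi}. It is subadditive under sums and unions of families, submultiplicative under products, and unchanged on passing to adjoints. For a single operator it equals the norm, by the theorem of Marcinkiewicz and Zygmund.

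\subsection{Proof of Theorem \ref{main}}

\subsubsection{Necessity}

This argument is standard; compare \cite{ClPaSuWi}. If every Alpert series converges unconditionally, then $U\equiv\sup_\varepsilon\|T_\varepsilon\|_{p\to p}$ is finite by uniform boundedness. The same bound holds on $L^p(\mu;\ell^2)$.

Let the $f_i$ be step functions and put $g_i=\one_{Q_i}f_i-\E_{Q_i}f_i$. Choose a finite set $\mathcal F$ containing all cubes that contribute to the expansions (\ref{tele}) of the $g_i$. If $\varepsilon_I=\pm1$ on $\mathcal F$ and $\varepsilon_I=0$ elsewhere, then $g_i=T_\varepsilon^2g_i$. Also $\tri_Ig_i$ is either $\tri_If_i$ or $0$. Averaging over the signs with the Khintchine--Kahane inequality gives
\[
\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_p\le C_pU\Big\|\Big(\sum_i\sum_{I\in\mathcal F}|\tri_If_i|^2\Big)^{1/2}\Big\|_p\le C_p'U^2\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p .
\]
Thus $\mathfrak Q_p(\mu)\le1+C_p'U^2$.

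\subsubsection{Construction of weights}

Suppose now that $\mathfrak Q\equiv\max\{1,\mathfrak Q_p(\mu)\}$ is finite. We claim that
\begin{equation}\label{Lp}
\|T_\varepsilon f\|_q+\|Mf\|_q\le C_d\,\mathfrak Q^{4d+2}\|f\|_q,\qquad q\in\{p,p'\}.
\end{equation}
For $p=2$ this is Theorem \ref{A2} with $w=1$. By symmetry we may assume $p>2$. Let $r=(p/2)'$. We follow \cite{Rub}.

Given $0\le u\in L^r(\mu)$, consider the functions $\sum_i|f_i|^2$ arising from finite sequences with $\sum_i\int|\E_{Q_i}f_i|^2u\,d\mu=1$. They form a convex subset of $L^{p/2}(\mu)$, on which the norm is at least $(\mathfrak Q^2\|u\|_r)^{-1}$. By the Hahn--Banach theorem there is $\tilde u\ge0$ with $\|\tilde u\|_r\le\|u\|_r$ and
\[
\int|\E_Qf|^2u\,d\mu\le\mathfrak Q^2\int|f|^2\tilde u\,d\mu,\qquad Q\in\D,\ f\in L^p(\mu).
\]

Fix $u_*>0$ with $\|u_*\|_r\le1$ and $1/u_*$ locally bounded. Given $u\ge0$ with $\|u\|_r\le1$, put $u_0=u+u_*$, $u_{m+1}=\tilde u_m$ and $w=\sum_{m\ge0}2^{-m}u_m$. Then $w\ge u$, $\|w\|_r\le4$, and $w^{\pm1}$ is locally integrable. Moreover every $\E_Q$ has norm at most $\sqrt2\,\mathfrak Q$ on $L^2(w\mu)$, and hence on $L^2(w^{-1}\mu)$. So Theorem \ref{A2} applies to both weights.

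Let $T$ denote $T_\varepsilon$ or $M$, and write $C=C_d\mathfrak Q^{4d+2}$. Then
\[
\int|Tf|^2u\,d\mu\le C^2\int|f|^2w\,d\mu\le4C^2\|f\|_p^2 ,
\]
and the supremum over $u$ gives (\ref{Lp}) for $q=p$. If $\|f\|_{p'}=1$, take $u=|f|^{2-p'}$, so that $\|u\|_r=1$. By H\"older's inequality,
\[
\|Tf\|_{p'}^2\le\|w\|_r\int|Tf|^2w^{-1}d\mu\le4C^2\int|f|^2w^{-1}d\mu\le4C^2 .
\]
This proves (\ref{Lp}).

\subsubsection{Convergence}

We return to general $p$. By (\ref{Lp}) and Khintchine's inequality, for finite $\mathcal F\subset\D$,
\begin{equation}\label{kh}
\Big\|\sum_{Q\in\mathcal F}\tri_Qf\Big\|_p\approx\Big\|\Big(\sum_{Q\in\mathcal F}|\tri_Qf|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\end{equation}
Thus $\mathcal Sf\in L^p(\mu)$. Dominated convergence in (\ref{kh}) shows that the Alpert series converges unconditionally, which completes part (1).

Let $f$ be a step function. Then $\E_jf=f$ for large $j$. As $j\to-\infty$ the orthogonal projections $\E_j$ decrease, so $\E_jf$ converges in $L^2(\mu)$. On a fixed cube $Q$ this convergence eventually takes place in the finite dimensional space $\one_Q\Pk$, and so it holds almost everywhere. By density and (\ref{Lp}), both limits exist almost everywhere for every $f\in L^p(\mu)$, and the first is $f$. They exist in norm as well, since $|\E_jf|\le Mf$.

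We have $\one_Q\E_{-\infty}f\in\one_Q\Pk$ for every $Q$. Along the ancestors of a cube, $\dim\one_Q\Pk$ is eventually constant, so one polynomial represents $\E_{-\infty}f$ on the whole top. Summing the Alpert series by generations gives $f-\E_{-\infty}f$. This proves part (2). Part (3) follows from (\ref{Lp}), (\ref{kh}) and the bounds $|f|,|\E_{-\infty}f|\le Mf$. \qed

\subsection{The determinant condition}

The scalar characteristic has an explicit form in every dimension. Let $v_1,\dots,v_m$ be a basis of $\one_Q\Pk\ne\{0\}$, let $V_Q(x_1,\dots,x_m)\equiv\det[v_i(x_j)]$, and set
\[
\mathfrak a_p(Q)\equiv\frac{\|V_Q\|_p\|V_Q\|_{p'}}{\|V_Q\|_2^2},
\]
with norms taken in $\mu^{\otimes m}$. This number does not depend on the basis.

\begin{lemma}\label{det}
We have $m^{-1}\|\E_Q\|_{p\to p}\le\mathfrak a_p(Q)\le\|\E_Q\|^m_{p\to p}$.
\end{lemma}

\begin{proof}
Take the $v_i$ orthonormal, so that $\|V_Q\|_2^2=m!$. Expanding along the first column gives the classical formula for the kernel of $\E_Q$,
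\[
\sum_iv_i(x)v_i(y)=\frac m{\|V_Q\|_2^2}\int V_Q(x,z)V_Q(y,z)\,d\mu^{\otimes(m-1)}(z).
\]
H\"older's inequality in $x$ and $y$, and then in $z$, gives the first bound.

By Fubini's theorem, $\E_Q^{\otimes m}$ has norm at most $\|\E_Q\|_{p\to p}^m$ on $L^p(\mu^{\otimes m})$. It maps an antisymmetric function $g$ to $\langle g,V_Q\rangle V_Q/\|V_Q\|_2^2$. The choice $g=|V_Q|^{p'-1}\operatorname{sgn}V_Q$ gives the second bound.
\end{proof}

\subsection{Chains}

We next show that along a single chain of sets, scalar bounds imply quadratic bounds. The proof is by induction on dimension, and for this we must again allow oblique projections.

\begin{lemma}\label{chain}
Let $1<p<\infty$ and let $X_0\supset\dots\supset X_N$ be Borel sets. Let $A\subset L^p(\mu)$ and $B\subset L^{p'}(\mu)$ be subspaces of dimension $e$, such that each pairing $\int_{X_j}ab\,d\mu$ is nondegenerate on $A\times B$. Define $E_jf\in\one_{X_j}A$ by
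\[
\int_{X_j}(f-E_jf)\,b\,d\mu=0,\qquad b\in B .
\]
If $\|E_j\|_{p\to p}\le K$ for all $j$, where $K\ge1$, then the quadratic bound of $\{E_j\}$ is at most a constant depending only on $e,p$ and $K$.
\end{lemma}

\begin{proof}
The adjoints $E_j^*$ are the projections of the same kind with $(A,p)$ and $(B,p')$ interchanged. We induct on $e$ for all $p$ at once, the case $e=0$ being trivial.

Put $\eta=1/(4K^2)$. Call a range of indices $[t,u]$ \emph{stable} if there is a nonzero $a\in A$ with
\[
\|\one_{X_t\setminus X_u}a\|_p\le\eta\|\one_{X_t}a\|_p ,
\]
or a nonzero $b\in B$ satisfying the same inequality in $L^{p'}$.

\emph{Step 1: a stable range.} By duality we may assume that the first alternative holds, with $\|\one_{X_t}a\|_p=1$. Apply $E_t^*$ to a norming functional of $\one_{X_t}a$. This produces $b\in B$ with $\|\one_{X_t}b\|_{p'}\le K$ and $\int_{X_t}ab\,d\mu=1$. For $t\le j\le u$ set
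\[
\tilde a=\one_{X_u}a,\qquad\tilde b=\one_{X_u}b,\qquad\gamma=\langle\tilde a,\tilde b\rangle,\qquad\gamma_j=\langle E_j\tilde a,\tilde b\rangle .
\]
Then $|\gamma-1|\le\eta K\le\frac14$. Since $E_j\tilde a=\one_{X_j}a-E_j(\one_{X_j\setminus X_u}a)$, we also have $|\gamma_j-\gamma|\le\eta K^2=\frac14$. So $\gamma,\gamma_j\in[\frac12,\frac32]$.

The spaces $A'=\{a'\in A:\langle a',\tilde b\rangle=0\}$ and $B'=\{b'\in B:\langle\tilde a,b'\rangle=0\}$ have dimension $e-1$. Define
\[
E_j'f\equiv E_jf-\gamma_j^{-1}\langle E_jf,\tilde b\rangle E_j\tilde a .
\]
For every $f$ we have $E_j'f\in\one_{X_j}A'$, and $\int_{X_j}(f-E_j'f)b'\,d\mu=0$ for all $b'\in B'$. Every functional on $B'$ is given by integration on $X_j$ against some $f$. It follows that the pairing on $A'\times B'$ is nondegenerate, and that $E_j'$ is the associated projection. Since $\|E_j'\|\le K+2K^3$, the induction hypothesis controls the quadratic bound of $\{E_j'\}_{t\le j\le u}$.

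Let $L_jf=\one_{X_j}f-E_j'f$. Directly from the definitions,
\[
L_ja=\gamma\gamma_j^{-1}E_j\tilde a,\qquad\langle L_jf,b\rangle=\gamma\gamma_j^{-1}\langle E_jf,\tilde b\rangle .
\]
Hence
\[
E_j=E_j'+\gamma_j\gamma^{-2}L_jYL_j,\qquad\text{where }Yf\equiv\langle f,\one_{X_t}b\rangle\one_{X_t}a .
\]
The operator $Y$ does not depend on $j$, and $\|Y\|\le K$. So $\{E_j\}_{t\le j\le u}$ has quadratic bound at most some $C_0=C_0(e,p,K)$.

\emph{Step 2: summing the ranges.} Each range $[t,t]$ is stable. Starting from $t_0=0$, divide $\{0,\dots,N\}$ into consecutive stable ranges $[t_m,t_{m+1}-1]$, each as long as possible. Unless the $m$th range is the last, $[t_m,t_{m+1}]$ is not stable. Thus there is $\rho=\rho(p,K)\in(0,1)$ such that, for all $a\in A$ and $b\in B$,
\begin{equation}\label{decay}
\|\one_{X_{t_{m+1}}}a\|_p\le\rho\|\one_{X_{t_m}}a\|_p,\qquad\|\one_{X_{t_{m+1}}}b\|_{p'}\le\rho\|\one_{X_{t_m}}b\|_{p'} .
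\end{equation}

Let $H_m=X_{t_m}\setminus X_{t_{m+1}}$, with $X_{N+1}=\emptyset$. For $j\le l$ we have $\one_{X_l}E_j=E_lE_j$ and $E_j\one_{X_l}=E_jE_l$. So if $j$ is in the $m$th range and $\sigma,\tau\ge1$, then
\[
\one_{H_{m+\sigma}}E_j=\big(\one_{H_{m+\sigma}}E_{t_{m+1}}\big)E_j,\qquad
E_j\one_{H_{m+\tau}}=E_j\big(E_{t_{m+1}}\one_{H_{m+\tau}}\big).
\]
The factors in parentheses do not depend on $j$. By (\ref{decay}) and duality, their norms are at most $K\rho^{\sigma-1}$ and $K\rho^{\tau-1}$. Consequently, for all $\sigma,\tau\ge0$, the operators $\one_{H_{m+\sigma}}E_j\one_{H_{m+\tau}}$ with $j$ in the $m$th range have quadratic bound at most $C_0K^2\rho^{\sigma+\tau-2}$.

For fixed $\sigma$ and $\tau$, different values of $m$ have disjoint input sets and disjoint output sets. Adding $p$th powers shows that the same bound holds for the union over $m$. Summing over $\sigma$ and $\tau$ finishes the proof.
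\end{proof}

A chain in $\D$ splits into at most $d+1$ subchains on which $\dim\one_Q\Pk$ is constant. Apply Lemma \ref{chain} to each, with $A=B$ the restriction of $\Pk$ to its largest cube. We conclude that
\begin{equation}\label{chainbd}
\{\E_Q\}_{Q\in\mathcal C}\text{ has quadratic bound at most }C(d,p,\mathfrak A_p(\mu))\text{ for every chain }\mathcal C\subset\D .
\end{equation}

\subsection{Proof of Theorem \ref{line}}

If $\dim\one_Q\Pk<k$, then $\one_Q\mu$ consists of fewer than $k$ point masses. In that case $\E_Q$ is multiplication by $\one_Q$, and both sides of (\ref{vdm}) vanish. Otherwise we may take $V_Q=V$ on $Q^k$. So (2) and (3) are equivalent by Lemma \ref{det}.

By Theorem \ref{main} and duality, it remains to show that $\mathfrak A_p(\mu)<\infty$ implies $\mathfrak Q_p(\mu)<\infty$ when $p>2$. Put $s=p/2$. Take finitely many $Q_i$ and $f_i$. We may assume that $f_i$ is supported in $Q_i$, and that all $Q_i$ lie in one interval $J_0\in\D$. Fix polynomial representatives of the $\E_{Q_i}f_i$, and set
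\[
g_Q\equiv\sum_{i:\,Q_i=Q}|\E_Qf_i|^2,\qquad\varphi_Q\equiv\sum_{i:\,Q_i=Q}|f_i|^2 .
\]
We must prove that $\|\sum_Qg_Q\|_s\lesssim\|\sum_Q\varphi_Q\|_s$.

\subsubsection{Stopping at the zeros}

We construct generations $\mathcal J_m$ of disjoint intervals, and for each such interval $J$ a set $Z_J$ of at most $2k-2$ points. Begin with $\mathcal J_0=\{J_0\}$ and $Z_{J_0}=\emptyset$.

Given $J\in\mathcal J_m$, let the corona $\mathcal C_J$ consist of the dyadic $Q\subset J$ that contain a point of $Z_J$ or share an endpoint with $J$. It is a union of at most $2k$ chains. The maximal dyadic subintervals of $J$ not in $\mathcal C_J$ are the \emph{successors} of $J$, and we place them in $\mathcal J_{m+1}$. On a successor $J'$, the function
\[
G_J\equiv\sum_{Q\in\mathcal C_J}g_Q
\]
is a polynomial $q_{J'}$ of degree at most $2k-2$. Let $Z_{J'}$ be the set of real parts of its zeros, with $Z_{J'}=\emptyset$ if $q_{J'}=0$. The coronas partition the dyadic subintervals of $J_0$.

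Let $J''$ be a successor of $J'$, and $J'''$ a successor of $J''$. Then $J''$ contains no point of $Z_{J'}$, and $\operatorname{dist}(J''',\R\setminus J'')\ge\ell(J''')$. If $q_{J'}\ne0$, each of its zeros $z$ therefore satisfies $|x-z|\le2|y-z|$ for $x,y\in J'''$. So in all cases
\begin{equation}\label{flat}
\sup_{J'''}G_J\le4^{k-1}\inf_{J'''}G_J .
\end{equation}

\subsubsection{The martingale estimate}

Let $\mathcal G_m$ consist of the Borel subsets of $J_0$ that contain or are disjoint from each $J\in\mathcal J_m$. These $\sigma$-algebras increase. The associated conditional expectation $\mathsf E_m$ averages over each $J\in\mathcal J_m$, and is the identity elsewhere. Set
\[
G_m\equiv\sum_{J\in\mathcal J_m}G_J,\qquad\Phi_m\equiv\sum_{J\in\mathcal J_m}\sum_{Q\in\mathcal C_J}\varphi_Q,\qquad\xi_m\equiv\mathsf E_{m+3}G_m .
\]
Only finitely many of these are nonzero, and $G_m\le4^{k-1}\xi_m$ almost everywhere by (\ref{flat}).

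Restrict $m$ to one residue class modulo $3$. Let $U_m$ be the partial sums of the $\xi_m$ in this class, and $U$ their total. Then
\[
U^s\le s\sum_m\xi_mU_m^{s-1}\le C_s\sum_m\xi_mU_{m-3}^{s-1}+C_s\sum_m\xi_m^s .
\]
Now integrate, use that $U_{m-3}\le U$ is $\mathcal G_m$-measurable, and apply the inequalities of H\"older and Young. We obtain the Burkholder--Rosenthal inequality \cite{Bur2},
\begin{equation}\label{ros}
\|U\|_s^s\lesssim\Big\|\sum_m\mathsf E_m\xi_m\Big\|_s^s+\sum_m\|\xi_m\|_s^s .
\end{equation}

Since $\E_Q$ is a contraction on $L^2(\mu)$, we have $\int g_Q\,d\mu\le\int\varphi_Q\,d\mu$. Hence $\mathsf E_m\xi_m=\mathsf E_mG_m\le\mathsf E_m\Phi_m$. The dual form of Doob's inequality gives
\[
\Big\|\sum_m\mathsf E_m\Phi_m\Big\|_s\le s\Big\|\sum_m\Phi_m\Big\|_s\le s\Big\|\sum_Q\varphi_Q\Big\|_s .
\]
For the second term in (\ref{ros}), apply (\ref{chainbd}) to the chains of each corona:
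\[
\sum_m\|\xi_m\|_s^s\le\sum_J\|G_J\|_s^s\lesssim\sum_J\Big\|\sum_{Q\in\mathcal C_J}\varphi_Q\Big\|_s^s\le\Big\|\sum_Q\varphi_Q\Big\|_s^s .
\]
Adding the three residue classes completes the proof of Theorem \ref{line}. \qed

\section{Examples}

\subsection{Assembling local examples}\label{glue}

Suppose we are given finite nonzero measures $\mu_1,\mu_2,\dots$ on a cube of the standard grid. Choose unit cubes $K_N\in\D$ with distinct parents. On $K_N$ let $\mu$ be a translated and dilated copy of $\mu_N$, normalized to have mass $1$. Elsewhere let $\mu$ be Lebesgue measure. Inside $K_N$ the projections have the same norms and quadratic bounds as for $\mu_N$.

If $Q\in\D$ lies in no $K_N$, then $|Q|_\mu=|Q|$, and $\mu$ is Lebesgue measure on at least half of $Q$. By the Remez inequality, $\sup_Q|P|^2\le C|Q|^{-1}\int_QP^2d\mu$ for $P\in\Pk$. So the kernel of $\E_Q$ is bounded by $C/|Q|$, and $\|\E_Q\|_{p\to p}\le C$ for $1\le p\le\infty$. It therefore suffices to construct suitable sequences $\mu_N$ on one cube.

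\subsection{An example with a prescribed range of exponents}\label{range}

Let $n=1$, $k\ge2$ and $2\le p_0<\infty$. On $[0,1)$, with $\eta=2^{-N}/(2k)$, put
\[
\mu_N=\sum_{i=0}^{k-1}\delta_{i\eta}+\eta^{(k-1)p_0}\delta_{1/2}.
\]
A proper dyadic subinterval $Q$ contains at most $k$ atoms, so $\E_Q$ is multiplication by $\one_Q$. On $[0,1)$ itself,
\[
\|V\|_q^q\approx\eta^{q\binom k2}\big(1+\eta^{(k-1)(p_0-q)}\big).
\]
For $p\ge2$, the ratio $\mathfrak a_p([0,1))$ thus stays bounded as $N\to\infty$ exactly when $p\le p_0$. By Lemma \ref{det} and Theorem \ref{line}, the assembled measure has unconditionally convergent Alpert expansions in $L^p(\mu)$ exactly when $p_0'\le p\le p_0$.

\subsection{An example with $\mathfrak A_\infty<\infty$ and $\mathfrak Q_p=\infty$}

We now prove Theorem \ref{counter}. The measure consists of a Cantor set on a curve, together with $N$ layers of atoms near the first coordinate axis. Each projection will carry a function on one layer to a function of comparable size on the Cantor set. Constants depend only on $n$ and $k$.

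\subsubsection{Osculating polynomials}

Write $x=(t,x_2,\dots,x_n)$. Let $\mathcal I$ be the span of the monomials in $\Pk$ that are not powers of $t$. On the curve
\[
\gamma(t)\equiv(t,t^k,t^{k^2},\dots,t^{k^{n-1}})
\]
these monomials become distinct powers $t^\lambda$. Let $\Lambda$ be the set of exponents, and $D\equiv\#\Lambda$. The monomials $t^ax_2$ give $\Lambda_0\equiv\{k,\dots,2k-2\}$, and all other exponents are at least $2k$. Since $(n,k)\ne(2,2)$, we have $\Lambda\ne\Lambda_0$, and in particular $D\ge2$.

The Wronskian of $\{t^\lambda\}_{\lambda\in\Lambda}$ does not vanish for $t>0$. So for $t_0\in[1,2]$ and $0\le m<D$ there is a unique $\Psi_{m,t_0}\in\mathcal I$ with
\[
\Psi_{m,t_0}(\gamma(t))=(t-t_0)^m+O(|t-t_0|^D).
\]
Its coefficients are smooth in $t_0$, and the error is uniform for $t,t_0\in[1,2]$. We claim that
\begin{equation}\label{theta}
\theta\equiv\partial_2\Psi_{D-1,1}(1,0,\dots,0)\ne0 .
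\end{equation}

Indeed, write $\Psi_{D-1,1}(\gamma(t))=\sum c_\lambda t^\lambda$, so that $\theta=\sum_{\lambda\in\Lambda_0}c_\lambda$. The sum $\sum c_\lambda\binom\lambda m$ is $0$ for $m<D-1$, and is $1$ for $m=D-1$. Hence $\sum c_\lambda P(\lambda)\ne0$ for every polynomial $P$ of exact degree $D-1$. Let $P$ be the polynomial of degree at most $D-1$ interpolating $\one_{\Lambda_0}$ on $\Lambda$. It is not constant, and by Rolle's theorem $P'$ has at least $D-2$ zeros. So its degree is $D-1$, which proves (\ref{theta}).

\subsubsection{The measures}

Let $h$ be a small power of $2$, to be fixed below, and let $\ell_j=4^{-j}h$. Put $I_\emptyset=[1,1+h)$. For a word $\omega\in\{0,1\}^j$, let $I_{\omega0}$ and $I_{\omega1}$ be the first two quarters of $I_\omega$. Let $t_\omega$ be the left endpoint of $I_\omega$. Define
\[
x_\omega\equiv\gamma(t_\omega)\quad(|\omega|=N),\qquad
y_\omega\equiv\big(t_\omega+\tfrac12\ell_j,\ \ell_j^{D-1},0,\dots,0\big)\quad(|\omega|=j<N).
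\]
Give $x_\omega$ the mass $2^{-N}$, and $y_\omega$ the mass $2^{-|\omega|}$.

Now multiply the last $n-1$ coordinates of all these points by a positive number so small that they fall in $[0,\ell_N)$. This defines a measure $\mu_N$ on the dyadic cube $I_\emptyset\times[0,h)^{n-1}$. The compression preserves $\Pk$, so we compute with polynomials in the original coordinates.

A dyadic subcube containing more than one atom has the form $Q=I\times[0,\ell(I))^{n-1}$, where $I$ is some $I_\omega$ with $|\omega|=j<N$, or the left half of such an interval. Fix such a cube, and put
\[
L=N-j,\qquad\nu=2^j\one_Q\mu_N,\qquad\tau=(t-t_\omega)/\ell_j .
\]
The atoms in $Q$ form the sets
\[
X=\{x_{\omega\omega'}:|\omega'|=L\},\qquad Y_i=\{y_{\omega\omega'}:|\omega'|=i\},\quad0\le i<L,
\]
except that $Y_0$ is absent when $I$ is a left half. Each of these sets has $\nu$-mass $1$.

\subsubsection{The scalar bound}

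Let $L_0$ be a large constant. If $L<L_0$, then $\nu$ has bounded total mass and each atom has mass at least $2^{-L_0}$. So $\E_Q$, being a contraction on $L^2(\nu)$, has bounded norm on $L^\infty(\nu)$. Assume from now on that $L\ge L_0$.

We use the basis of $\Pk$ formed by $\tau^a$, $0\le a<k$, and $\phi_m\equiv\ell_j^{-m}\Psi_{m,t_\omega}$, $0\le m<D$. Elements of $\mathcal I$ vanish on the $t$-axis. Taylor's formula therefore gives
\begin{equation}\label{phi}
\phi_m=\tau^m+O(h)\text{ on }X,\qquad|\phi_m|\le C4^{-i}\text{ on }Y_i,\qquad\phi_{D-1}(y_\omega)=\theta+O(h).
\end{equation}

Choose the least $i_0$ with $2^{i_0}\ge\max\{k,D\}$. The set $X$, and each $Y_i$ with $i\ge i_0$, splits into $2^{i_0}$ groups of mass $2^{-i_0}$, according to the first $i_0$ letters of $\omega'$. Each group lies over the closed left half of its interval, so the groups are separated by at least $\frac12 4^{-i_0}$ in the variable $\tau$. By Lagrange interpolation, on any one of these sets the $L^2(\nu)$ norm of a polynomial in $\tau$ of degree less than $2^{i_0}$ dominates its coefficients.

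Let $\psi$ be a combination of the $\tau^a$, and $\phi$ a combination of the $\phi_m$. Write $[\psi]$ and $[\phi]$ for the Euclidean norms of their coefficients. Fix $h$ sufficiently small. Then (\ref{theta}) and (\ref{phi}) give $|\phi_{D-1}(y_\omega)|\ge c$, and
\begin{equation}\label{norms}
\begin{aligned}
&\|\psi\|_{L^\infty(\nu)}\le C[\psi],&&\|\psi\|^2_{L^2(\nu)}\ge cL[\psi]^2,\\
&\|\phi\|_{L^\infty(\nu)}+\|\phi\|_{L^1(\nu)}\le C[\phi],&&\|\one_X\phi\|_{L^2(\nu)}\ge c[\phi].
\end{aligned}
\end{equation}

Write $\E_Qf=\psi+\phi$. The difference $f-\psi-\phi$ is orthogonal to $\psi$ and to $\phi$ in $L^2(\nu)$. By (\ref{norms}),
\begin{equation}\label{system}
[\psi]\le\frac CL\big(\|f\|_{L^1(\nu)}+[\phi]\big),\qquad[\phi]\le C\big(\|f\|_{L^\infty(\nu)}+[\psi]\big).
\end{equation}
Since $\|f\|_{L^1(\nu)}\le(L+1)\|f\|_{L^\infty(\nu)}$ and $L_0$ is large, we get $[\psi]+[\phi]\le C\|f\|_{L^\infty(\nu)}$. Thus all the $\E_Q$ are bounded on $L^\infty(\mu_N)$, uniformly in $Q$ and $N$. By duality and interpolation the same is true on $L^p(\mu_N)$ for $1\le p\le\infty$.

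\subsubsection{Failure of the quadratic bound}

Let $Q=Q_\omega$ be the cube over $I_\omega$, and take $f=f_\omega\equiv\one_{\{y_\omega\}}$. Then $\|f\|_{L^1(\nu)}=\|f\|_{L^\infty(\nu)}=1$, so (\ref{system}) gives $[\psi]\le C/L$. Pairing with $\phi_{D-1}$,
\[
c\le|\langle f,\phi_{D-1}\rangle_\nu|=|\langle\psi+\phi,\phi_{D-1}\rangle_\nu|\le C([\psi]+[\phi]).
\]
For $L_0$ large this forces $[\phi]\ge c$, and then $\|\one_X\E_Qf\|_{L^2(\nu)}\ge c$ by (\ref{norms}).

Let $X_*$ be the set of all the atoms $x_\omega$, which has $\mu_N$-mass $1$. We have shown that
\[
\int_{X_*}|\E_{Q_\omega}f_\omega|^2d\mu_N\ge c\,2^{-|\omega|},\qquad|\omega|\le N-L_0 .
\]
Sum over these words. For $p>2$, H\"older's inequality on $X_*$ gives
\[
\Big\|\Big(\sum_\omega|\E_{Q_\omega}f_\omega|^2\Big)^{1/2}\Big\|_{L^p(\mu_N)}\ge c\,(N-L_0)^{1/2}.
\]
On the other hand the $f_\omega$ have disjoint supports, so
\[
\Big\|\Big(\sum_\omega|f_\omega|^2\Big)^{1/2}\Big\|_{L^p(\mu_N)}\le N^{1/p}.
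\]
The measure assembled in Subsection \ref{glue} therefore has $\mathfrak Q_p(\mu)=\infty$ for all $p>2$, and by duality for all $1<p<2$. This completes the proof of Theorem \ref{counter}. \qed

\end{document}
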